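\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\textup{OPT}}
\newcommand{\cP}{\mathcal{P}}

\title{One Greedy Partition for Non-Clairvoyant\\ Subadditive Joint Replenishment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ezra, Leonardi, Paw{\l}owski, Russo and Umboh studied the non-clairvoyant joint replenishment problem with $n$ request types and a monotone subadditive service cost. They proved a competitive ratio of $O(\sqrt{n\log n})$ in general, and of $O(\sqrt n)$ for Multi-Level Aggregation and for Weighted Symmetric Subadditive Joint Replenishment. Each of the three bounds comes from a different partition of the request types and has its own analysis.

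We obtain all three from one partition with a half-page analysis. We run the textbook greedy algorithm for Set Cover, and then detach every type that costs at most a $1/\sqrt n$ fraction of what greedy has spent by the time it is covered. This gives a deterministic $4\sqrt n$-competitive algorithm for \emph{every} monotone subadditive cost, and it runs in polynomial time in the two special cases. The simpler proof thus also removes the factor $\sqrt{\log n}$, which answers the main open question of Ezra et al. The ratio is optimal up to a constant.
\end{abstract}

\section{Introduction}

In the online Joint Replenishment Problem (JRP), requests of $n$ types arrive over time and are served in batches. Waiting makes larger batches possible, but a request accrues a delay cost for as long as it waits. In \emph{Subadditive JRP}, the price of a batch is an arbitrary monotone subadditive function of the types in it. This model includes TCP Acknowledgement~\cite{DGS01} and Multi-Level Aggregation (MLA)~\cite{BBB20}. We consider \emph{non-clairvoyant} algorithms, which see the delay that a request has accrued but not the delay that it will accrue.

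Such algorithms have competitive ratio $\Omega(\sqrt n)$ already for classical JRP, even if they are randomized~\cite{AGGP21,LUX23}. Le, Umboh and Xie~\cite{LUX23} matched this bound for classical JRP, and Touitou~\cite{Tou23} achieved $O(\sqrt{n\log n})$ for Subadditive JRP. The work closest to ours is by Ezra et al.~\cite{ELPRU24}, who showed that it is enough to partition the types in advance and to treat the parts independently. In this way they recovered Touitou's bound and obtained $O(\sqrt n)$ for MLA and for Weighted Symmetric Subadditive JRP. We know of no later simplification of these proofs and no improvement of the general bound.

\subsection{Our Results}

We keep the framework of~\cite{ELPRU24} and replace its three partitions by one. The following theorem contains the three competitive ratios proved there (Theorems 1.2, 1.3 and 2.4 of the arXiv version), together with the claims of efficiency. Its proof uses no outside result.

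\begin{theorem}\label{thm:main}
Non-Clairvoyant Subadditive JRP has a deterministic $4\sqrt n$-competitive algorithm. For Multi-Level Aggregation and for Weighted Symmetric Subadditive JRP, the algorithm runs in polynomial time.
\end{theorem}

\subsubsection{A Single Partition for Subadditive JRP}

\paragraph{Subadditive JRP.}
Let $U$ be the set of $n$ types. The \emph{service function} $f:2^U\to\mathbb R_{\ge0}$ is given by an oracle. It is monotone, and it satisfies $f(\emptyset)=0$ and $f(A\cup B)\le f(A)+f(B)$. The input is a finite sequence of requests. A request $q$ has a type, an arrival time $a_q$, and a continuous non-decreasing delay function $d_q$ with $d_q(a_q)=0$. As usual, we let $d_q(t)\to\infty$, so that no request can wait forever.\footnote{One may instead force service through deadlines or a final time at which the instance ends. Section~\ref{sec:reduction} covers these conventions too.} A service of a set of pending requests costs $f(X)$, where $X$ is the set of their types, and a request served at time $t$ costs a further $d_q(t)$. All requests must be served, and $\OPT$ denotes the least total cost of doing so offline.

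\paragraph{Disjoint service functions.}
A partition $\cP$ of $U$ into nonempty parts with costs $c_P\ge 0$ defines the \emph{disjoint} function
\[
g(X)=\sum_{P\in\cP:\;P\cap X\ne\emptyset}c_P .
\]
For $\alpha\ge1$, it \emph{$\alpha$-approximates} $f$ if $f(X)\le g(X)\le\alpha f(X)$ for all $X\subseteq U$. These notions and the next lemma are due to Ezra et al. We reprove the lemma to keep the paper self-contained.

\begin{lemma}[Reduction Lemma~\cite{ELPRU24}]\label{lem:reduction}
A disjoint function that $\alpha$-approximates $f$ yields a deterministic non-clairvoyant $2\alpha$-competitive algorithm for Subadditive JRP with service function $f$.
\end{lemma}

The difficulty lies in finding the partition, and that is our contribution.

\begin{theorem}\label{thm:partition}
Every service function is $2\sqrt n$-approximated by a disjoint function.
\end{theorem}

\paragraph{The idea.}
Cover $U$ greedily, always taking a set of least cost per element, and let $p(e)$ be the total spent once $e$ is covered. The greedy rule immediately gives $\sum_{e\in X}p(e)\le n f(X)$ for every $X$. We can therefore afford to make $e$ a part of its own whenever $f(\{e\})\le p(e)/\sqrt n$. Any other type is so expensive that $\sqrt n$ times its own cost pays for its greedy set and for all earlier ones.

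The general bound of~\cite{ELPRU24} instead invokes the Universal Set Cover algorithm of Jia et al.~\cite{JLNRS05}. That algorithm minimizes cost over the square root of size, and its analysis uses the Cauchy--Schwarz inequality and a harmonic sum. The resulting factor $\sqrt{\log n}$ is inherent to that algorithm~\cite{ELPRU24}. Our analysis uses neither tool, and it improves the bound for Universal Set Cover as well (Section~\ref{sec:usc}).

\subsubsection{MLA and Weighted Symmetric Subadditive JRP}

Most of the technical work in~\cite{ELPRU24} goes into avoiding the logarithm in these two cases. For MLA, the tree is cut into heavy and light clusters by two alternating procedures. A weighted symmetric function is first replaced by a concave function and then by a minimum of affine functions, after which the types are grouped by affine piece and by weight, and three kinds of parts are charged separately. Theorem~\ref{thm:partition} makes both constructions unnecessary.

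\subsubsection{Running Time}

The only step of our construction that may be slow is the \emph{greedy step}: given a nonempty $R\subseteq U$, find a nonempty $S\subseteq R$ that minimizes $f(S)/|S|$. It is performed at most $n$ times, before any request arrives. For general $f$ we use exhaustive search, so the preprocessing is exponential, as it is in~\cite{ELPRU24}. For MLA the step is a standard dynamic program (Section~\ref{sec:mla}), and for weighted symmetric functions it amounts to sorting (Section~\ref{sec:weighted}).

\subsection{Future Directions}

The best factor with which disjoint functions approximate all service functions lies between $\sqrt n$ (Proposition~\ref{prop:lower}) and $2\sqrt n$. We do not know the right constant, either for this factor or for the competitive ratio.

\subsection{Further Related Work}

\paragraph{Greedy covering.}
Our greedy rule is the classical one for weighted Set Cover~\cite{Chv79}. The quantity $p(e)$ is the \emph{cover time} of Min-Sum Set Cover and its weighted version~\cite{FLT04,MBMW05}. We borrow from that literature the device of summing cover times step by step over the uncovered elements.

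\paragraph{Treating some elements separately.}
Grandoni et al.~\cite{GGL13} combine best-ratio sets with cheapest sets for Universal Set Cover when the set to be covered is random. Thresholds of order $\sqrt n$ that split the types into two kinds appear in~\cite{LUX23,ELPRU24}. What is new here is the comparison of a type's own cost with its cover time.

\section{Subadditive Joint Replenishment}

We prove Lemma~\ref{lem:reduction} and then Theorem~\ref{thm:partition}. Together they give the ratio $4\sqrt n$ of Theorem~\ref{thm:main}.

\subsection{Reduction Lemma}\label{sec:reduction}

Following~\cite{ELPRU24}, we run the TCP Acknowledgement rule of Dooly, Goldman and Scott~\cite{DGS01} on each part.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Whenever a part $P$ has pending requests whose total delay equals $c_P$, serve them all as one batch, including those that arrive at that instant. This rule is non-clairvoyant. Since $f(P)\le g(P)=c_P$, the batch costs at most $2c_P$ in service and delay together.

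Fix an optimal solution. Consider a batch $B$ of part $P$ that we serve at time $t$, and let $t'$ be the time of the previous batch of $P$, or $-\infty$ if there is none. All requests of $B$ arrived in $(t',t]$. If the optimal solution serves one of them by time $t$, then it makes a service during $(t',t]$ that includes a type of $P$, and we charge $c_P$ to that service. Otherwise it pays delay at least $c_P$ on $B$, and we charge $c_P$ to that delay.

The batches are disjoint, so no delay is charged twice. The intervals $(t',t]$ of a fixed part are disjoint, so a service with type set $X$ is charged at most once by each part that meets $X$. It thus receives at most $g(X)\le\alpha f(X)$. The charges total at most $\alpha\,\OPT$, and the algorithm pays at most twice as much.
\end{proof}

If there are deadlines or a final time, we also serve the pending requests of a part when one of them can wait no longer. The optimal solution must have served that request by then, so the batch falls under the first case and the proof is unchanged.

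\subsection{The Greedy Partition}

\begin{algorithm}[H]
\caption{Greedy Partitioning Algorithm}\label{alg:partition}
\begin{algorithmic}[1]
\STATE $R_1:=U$
\FOR{$i=1,2,\dots$ as long as $R_i\ne\emptyset$}
\STATE choose a nonempty $S_i\subseteq R_i$ that minimizes $f(S_i)/|S_i|$, and let $R_{i+1}:=R_i\setminus S_i$
\STATE let $p(e):=f(S_1)+\dots+f(S_i)$ for every $e\in S_i$
\ENDFOR
\STATE let $L:=\{e\in U: f(\{e\})\le p(e)/\sqrt n\}$
\STATE output each \emph{singleton} $\{e\}$ with $e\in L$ as a part of cost $f(\{e\})$
\STATE output each nonempty \emph{remainder} $S_i\setminus L$ as a part of cost $f(S_i)$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Let $g$ be the disjoint function produced by Algorithm~\ref{alg:partition}, and fix $X\subseteq U$. Every part $P$ costs at least $f(P)$, so $g(X)\ge f(X)$ by subadditivity and monotonicity. We show that each of the two kinds of parts contributes at most $\sqrt n\,f(X)$ to $g(X)$.

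\emph{Singletons.} If $X\cap R_i$ is nonempty, it was a candidate for $S_i$, and it costs at most $f(X)$. Hence
\[
f(S_i)\,|X\cap R_i|\le f(X)\,|S_i|,
\]
which also holds when $X\cap R_i$ is empty. Since $p(e)=\sum_{i:\,e\in R_i}f(S_i)$, summing over $i$ gives
\[
\sum_{e\in X}p(e)=\sum_i f(S_i)\,|X\cap R_i|\le f(X)\sum_i|S_i|=n\,f(X).
\]
The singletons that meet $X$ therefore cost at most $\sum_{e\in X\cap L}p(e)/\sqrt n\le\sqrt n\,f(X)$.

\emph{Remainders.} Suppose that $X$ meets some remainder. Let $S_j\setminus L$ be the last one that it meets, and pick $e\in X\cap(S_j\setminus L)$. As $e\notin L$, the remainders that meet $X$ together cost at most
\[
f(S_1)+\dots+f(S_j)=p(e)<\sqrt n\,f(\{e\})\le\sqrt n\,f(X).\qedhere
\]
\end{proof}

A variant of the symmetric example in~\cite{ELPRU24} shows that at most a factor of $2$ is lost.

\begin{proposition}\label{prop:lower}
Let $f(X)=\max\{\sqrt n,|X|\}$ for $X\neq\emptyset$. No disjoint function $\alpha$-approximates this service function with $\alpha<\sqrt n$.
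\end{proposition}

\begin{proof}
Let $g\ge f$ be disjoint with $k$ parts, and let $X$ contain exactly one type from each. Then $g(X)\ge\sum_P f(P)\ge\max\{k\sqrt n,n\}=\sqrt n\,f(X)$.
\end{proof}

\section{Multi-Level Aggregation}\label{sec:mla}

In MLA, the types are the nodes of a rooted tree with node costs $c(v)\ge0$, and $f(X)$ is the total cost of the set formed by $X$ and all its ancestors. This function is monotone and subadditive, so only the running time remains to be checked. We use the usual knapsack recursion on a tree.

\begin{proposition}\label{prop:mla}
For MLA, a greedy step takes $O(n^2)$ arithmetic operations.
\end{proposition}

\begin{proof}
Let $R$ be the set of uncovered types. List the nodes in preorder as $v_1,\dots,v_n$, so that the subtree of $v_j$ is $\{v_j,\dots,v_{j^+-1}\}$ for some $j^+>j$. Let $V_j=\{v_j,\dots,v_n\}$. Define $D(j,k)$ as the least cost of a set $A\subseteq V_j$ that has $|A\cap R|=k$ and contains every ancestor in $V_j$ of each of its nodes, or as $\infty$ if there is no such set. Then $D(n+1,0)=0$, and $D(n+1,k)=\infty$ for $k\neq0$. Such a set either avoids the whole subtree of $v_j$ or contains $v_j$, so
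\[
D(j,k)=\min\bigl\{D(j^+,k),\;c(v_j)+D\bigl(j+1,\,k-|\{v_j\}\cap R|\bigr)\bigr\}.
\]
Fill in the table for $0\le k\le n$, choose $k\ge1$ that minimizes $D(1,k)/k$, and trace back a set $A$ that attains $D(1,k)$. We claim that $S=A\cap R$ is a valid greedy choice. Indeed, let $Y\subseteq R$ be nonempty, and let $\bar Y$ consist of $Y$ and its ancestors. Then
\[
\frac{f(S)}{|S|}\le\frac{c(A)}{|A\cap R|}\le\frac{c(\bar Y)}{|\bar Y\cap R|}\le\frac{f(Y)}{|Y|}.\qedhere
\]
\end{proof}

\section{Weighted Symmetric Subadditive Joint Replenishment}\label{sec:weighted}

Here each type has a weight $w_e\ge0$, and $f(X)=\varphi(\sum_{e\in X}w_e)$ for a non-decreasing subadditive $\varphi$ with $\varphi(0)=0$. Again $f$ is monotone and subadditive.

\begin{proposition}\label{prop:weighted}
For Weighted Symmetric Subadditive JRP, a greedy step takes one sort and at most $n$ evaluations of $f$.
\end{proposition}

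\begin{proof}
As $\varphi$ is non-decreasing, the $k$ lightest types of $R$ minimize $f$ among the $k$-element subsets of $R$. It is therefore enough to sort $R$ by weight and try every nonempty prefix.
\end{proof}

Propositions~\ref{prop:mla} and~\ref{prop:weighted} complete the proof of Theorem~\ref{thm:main}.

\section{A Consequence for Universal Set Cover}\label{sec:usc}

In Universal Set Cover~\cite{JLNRS05}, we are given a family of sets $C$ with costs $c(C)\ge0$ that covers an $n$-element universe $U$. We must assign to each element a set that contains it. Let $f(X)$ be the least cost of covering $X$. An assignment has \emph{stretch} at most $\alpha$ if, for every $X$, the distinct sets assigned to the elements of $X$ cost at most $\alpha f(X)$ in total. Jia et al.\ proved an upper bound of $O(\sqrt{n\log n})$ and a lower bound of $\Omega(\sqrt n)$. The lower bound turns out to be tight.

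\begin{corollary}
An assignment of stretch at most $2\sqrt n$ can be found in polynomial time.
\end{corollary}

\begin{proof}
We run Algorithm~\ref{alg:partition} on the service function $f$. In step $i$, let $C_i$ minimize $c(C)/|C\cap R_i|$ among the sets that meet $R_i$, let $\rho$ be the minimum, and put $S_i=C_i\cap R_i$. Every set $C$ has $c(C)\ge\rho|C\cap R_i|$, so $f(Y)\ge\rho|Y|$ for all $Y\subseteq R_i$. Also $f(S_i)\le c(C_i)=\rho|S_i|$. Thus $S_i$ is a valid greedy choice, and $f(S_i)=c(C_i)$.

Assign each $e\in L$ to a cheapest set containing it, and each $e\in S_i\setminus L$ to $C_i$. Every part is then assigned to a single set whose cost equals that of the part. The sets assigned to $X$ therefore cost at most $g(X)\le2\sqrt n\,f(X)$.
\end{proof}

\end{document}
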